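\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{BMO solvability without $L^p$ solvability\\ for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a real symmetric uniformly elliptic system in the unit disc whose Dirichlet problem is solvable in $BMO$ and in $L^\infty$, but in no $L^p$ with $1<p<\infty$. For each $1<q<\infty$, the same construction gives a system whose $L^p$ Dirichlet problem is solvable precisely when $p\ge q$. Thus the self-improvement of solvability, which holds for every real scalar equation, fails for systems at every exponent.
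\end{abstract}

\section{Introduction}

This paper decides whether solvability of the Dirichlet problem for a second order elliptic system $\operatorname{div}A\nabla u=0$, with bounded measurable coefficients, always extends to a larger space of data. The question has two forms. Does solvability in $BMO$ imply solvability in $L^p$ for some finite $p$? Does solvability in $L^q$ imply solvability in $L^{q-\varepsilon}$? We show that both answers are negative, even for symmetric systems in the plane.

For a single equation with real coefficients both answers are positive. Solvability in $L^q$ amounts to a reverse H\"older inequality for the Poisson kernel, and such inequalities improve themselves (\cite{Ge}, \cite{CF}). At the endpoint, Dindo\v s, Kenig and Pipher \cite{DKP} proved that $BMO$ solvability in a Lipschitz domain is equivalent to the $A_\infty$ property of elliptic measure, and hence to solvability in some $L^p$. The implication from $BMO$ to $L^p$ has since been extended to uniform domains (\cite{Z}, \cite{CDMT}) and to open sets with no connectivity \cite{HL}. These proofs all use the positivity of elliptic measure.

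For systems, the exponent is known to be perturbable under structural hypotheses. See for instance \cite{DKV} for the Lam\'e system, and \cite{AM} for coefficients independent of the transversal variable. For general coefficients the closest result is that of Shen \cite{Sh}. In a Lipschitz domain of $\R^d$, solvability for one exponent $1<q<2(d-1)/(d-2)$ implies solvability for $q<p<2(d-1)/(d-2)+\varepsilon$. This raises the exponent. To our knowledge it was not known whether the exponent can be lowered.

The obstruction is a failure of unique continuation from the boundary. We first build a system that is solvable in $BMO$ and in every $L^p$, but has a solution with zero boundary values whose gradient tends to infinity on a sequence of circles. This solution moves to higher and higher angular frequencies as it approaches the boundary, and so leaves no conormal derivative there. By duality, sources near the boundary can be greatly amplified in the interior, although boundary data cannot. We then change the coefficients slightly on a sparse set, so that boundary data produce such sources. The sparseness makes the effect small above a chosen exponent and large below it.

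Passing a solution from one frequency to the next is the idea behind the counterexamples to unique continuation of Pli\'s \cite{P} and Miller \cite{Mi}. Reading off the coefficients of a system from a prescribed solution and flux is also a known device; see \cite{So}. The additional task here is to control all the other solutions. Beyond this we use only standard estimates: Caccioppoli's inequality, Schauder's estimates, and Morrey's theorem that solutions of planar systems are H\"older continuous. These can be found in \cite{Mo} and \cite{GM}.

\section{Definitions and Statements of Main Theorems}

Let $\D$ be the unit disc, $\T$ its boundary, and $\delta(X)=1-|X|$. For $x\in\T$ put $\Delta(x,\rho)=\T\cap B(x,\rho)$ and $T(x,\rho)=\D\cap B(x,\rho)$. The norm of $L^p(\T)$ is written $\|\cdot\|_p$.

\begin{definition}
A symmetric elliptic system is a measurable function $A$ on $\D$, whose values are symmetric linear maps of the space of real $4\times2$ matrices, such that for some $\Lambda$,
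\[
\Lambda^{-1}|P|^2\le A(X)P\cdot P\le\Lambda|P|^2
\qquad\text{for all }X\text{ and }P.
\]
For Lipschitz $f:\T\to\R^4$, we denote by $u_f\in W^{1,2}(\D;\R^4)$ the weak solution of $\operatorname{div}A\nabla u=0$ with trace $f$.
\end{definition}

\begin{definition}
For $x\in\T$ let $\Gamma(x)=\{X\in\D:|X-x|<10\,\delta(X)\}$. The nontangential maximal function and the square function are
\[
Nu(x)=\sup_{\Gamma(x)}|u|,\qquad
Su(x)=\Big(\iint_{\Gamma(x)}|\nabla u|^2\,dX\Big)^{1/2}.
\]
\end{definition}

\begin{definition}
Let $1<p\le\infty$. We say that $(D_p)$ holds, or that the Dirichlet problem is solvable in $L^p$, if $\|Nu_f\|_p\le C\|f\|_p$ for all Lipschitz $f$.
\end{definition}

In particular, $(D_\infty)$ is the weak maximum principle.

\begin{definition}
Put
\[
\|u\|_{Car}^2=\sup_{x\in\T,\ \rho>0}\ \frac1\rho\iint_{T(x,\rho)}|\nabla u|^2\,\delta\,dX.
\]
The Dirichlet problem is solvable in $BMO$ if $\|u_f\|_{Car}\le C\|f\|_{BMO(\T)}$ for all Lipschitz $f$.
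\end{definition}

Our first theorem concerns the endpoint.

\begin{theorem}\label{t1}
There is a symmetric elliptic system in $\D$ for which the Dirichlet problem is solvable in $BMO$ and in $L^\infty$, while $(D_p)$ fails for every $1<p<\infty$.
\end{theorem}

\noindent{\bf Remark 2.1.} The failure persists if $L^p$ solvability is defined by the square function. For this system the estimate $\|Su_f\|_p\le C\|f\|_p$ is false for every $1<p<\infty$.

\medskip

The same phenomenon occurs at each finite exponent.

\begin{theorem}\label{t2}
Let $1<q<\infty$. There is a symmetric elliptic system in $\D$, solvable in $BMO$, for which $(D_p)$ holds if and only if $q\le p\le\infty$.
\end{theorem}

\noindent{\bf Remark 2.2.} Our systems have four real unknowns. We do not decide whether a single equation with complex coefficients can behave in this way.

\section{Proofs}

Two forms of Morrey's estimate will be used. A solution $w$ in a ball $2B\subset\D$ satisfies
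\begin{equation}\label{int}
\operatorname{osc}_B w\lesssim\|\nabla w\|_{L^2(2B)}.
\end{equation}
A solution in $T(x,R)$, $R\le2$, which vanishes on $\Delta(x,R)$ satisfies
\begin{equation}\label{bdry}
|w(X)|\lesssim\Big(\frac{|X-x|}{R}\Big)^{\alpha}\frac1{R^2}\iint_{T(x,R)}|w|,
\qquad X\in T(x,R/2).
\end{equation}
Here $\alpha\in(0,1)$ and the constants depend only on $\Lambda$.

For $1<p<\infty$ let $E_p(A)\in(0,\infty]$ be the best constant in
\[
|u_f(X)|\le E_p(A)\,\delta(X)^{-1/p}\|f\|_p .
\]
It is finite if $(D_p)$ holds, because $|u_f(X)|\le Nu_f$ on an arc of length $\delta(X)$. For a given $r\in(1,\infty)$ put
\begin{equation}\label{avg}
\cA_\rho g(x)=\sum_{j\ge0}2^{-j\alpha}\Big(\frac1{2^j\rho}\int_{\Delta(x,2^j\rho)}|g|^r\Big)^{1/r}.
\end{equation}
Each average in this sum has $L^r$ norm $\lesssim\|g\|_r$. Also $\cA_\rho g\lesssim\mathcal M_rg:=(\mathcal M|g|^r)^{1/r}$, where $\mathcal M$ is the Hardy--Littlewood operator, and $\cA_\rho g(x)\approx\cA_\rho g(x')$ if $|x-x'|\lesssim\rho$. Our first lemma is an elementary planar version of the extrapolation in \cite{Sh}.

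\begin{lemma}\label{local}
Suppose $E_r(A)<\infty$. If $x\in\T$ is a point nearest to $X$, then
\[
|u_f(X)|\lesssim E_r(A)\,\cA_{\delta(X)}f(x).
\]
Consequently $(D_p)$ holds for $r<p\le\infty$, and $\sup_{r\le p<\infty}E_p(A)<\infty$.
\end{lemma}

\begin{proof}
Let $R_j=2^{j+1}\delta(X)$. Use a partition of unity to write $f$ as a finite sum $\sum_{j\ge0} f_j$, where $|f_j|\le|f|$, $f_j$ is supported in $\Delta(x,4R_j)$, and $f_j=0$ on $\Delta(x,R_j)$ for $j\ge1$. The term $u_{f_0}(X)$ is bounded by the definition of $E_r$. For $j\ge1$, since $\delta^{-1/r}$ is integrable, \eqref{bdry} gives
\begin{equation}\label{far}
|u_{f_j}(X)|\lesssim2^{-j\alpha}E_r(A)R_j^{-1/r}\|f_j\|_r .
\end{equation}
Now sum in $j$. The consequences follow from the maximal theorem and H\"older's inequality.
\end{proof}

The theorems rest on the next two lemmas. We will prove them after deducing the theorems.

\begin{lemma}\label{base}
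There are an integer $\lambda\ge8$ and a symmetric elliptic system $A_0$ with the following properties.
\begin{itemize}
\item[(i)] The Dirichlet problem is solvable in $BMO$ and in $L^p$, $1<p\le\infty$.
\item[(ii)] For $k\ge1$ and $h=\lambda^{-k}$, we have $A_0=I$ in the annulus
\[
\{h/8<\log(1/|X|)<2h\}.
\]
\item[(iii)] There is a solution $v$ of finite energy in $\{1/2<|X|<1\}$, with zero trace on $\T$, such that $|\nabla v|\approx2^k$ and $|\nabla^2v|\lesssim2^k/h$ in the annulus of {\rm(ii)}, uniformly in $k$.
\end{itemize}
\end{lemma}

Call a symmetric elliptic system \emph{admissible} if it equals $A_0$ in a neighborhood of $\T$.

\begin{lemma}\label{pert}
Let $1<p<r<r_*<\infty$ and $\varepsilon>0$, and let $A$ be admissible with $E_r(A)<\infty$. Then there is an admissible $A'$ with
\[
\|A'-A\|_{L^\infty(\D)}\le\varepsilon,\qquad E_p(A')>1/\varepsilon,
\]
such that the solutions $u,u'$ for $A,A'$ with any common Lipschitz data satisfy
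\begin{equation}\label{small}
\|u'-u\|_{Car}\le\varepsilon\|u\|_{Car},\qquad
\|N(u'-u)\|_s\le\varepsilon\|Nu\|_s\quad(r_*\le s\le\infty).
\end{equation}
\end{lemma}

\noindent{\it Proof of Theorems \ref{t1} and \ref{t2}.}
Let $1<q\le\infty$; Theorem \ref{t1} is the case $q=\infty$. Choose finite exponents $1<r_0<r_1<\cdots$ tending to $q$. Suppose that $A_j$ is admissible and $E_{r_{j+1}}(A_j)<\infty$, as is true for $j=0$. Apply Lemma \ref{pert} with $(p,r,r_*)=(r_j,r_{j+1},r_{j+2})$ and some $\varepsilon_j\le2^{-j}$, and call the result $A_{j+1}$. By Lemma \ref{local}, $A_j$ satisfies $(D_{r_{j+2}})$. By \eqref{small} so does $A_{j+1}$, and the induction continues.

At step $j$ we obtain data $f_j$ and a point $X_j$ such that the solution for $A_{j+1}$ satisfies
\begin{equation}\label{witness}
\delta(X_j)^{1/r_j}|u_{f_j}(X_j)|>2^j\|f_j\|_{r_j}.
\end{equation}
For fixed data, the solution depends continuously on the coefficients in $L^\infty$, both in $W^{1,2}$ and locally uniformly. We may therefore let $\varepsilon_j$ decrease so fast that $A_j$ converges uniformly to a symmetric elliptic system $A$ for which all the inequalities \eqref{witness} remain true.

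Since $\prod(1+\varepsilon_j)<\infty$, Lemma \ref{base}(i), \eqref{small} and Fatou's lemma show that $A$ is solvable in $BMO$ and in $L^s$ for $q\le s\le\infty$. If $(D_p)$ held for some $p<q$, then $E_{r_j}(A)$ would be bounded for large $j$, by Lemma \ref{local}. This contradicts \eqref{witness}.\qed

\bigskip

\noindent{\it Proof of Lemma \ref{base}.}
We identify $\R^4$ with $\C^2$, so that a Hermitian system with two complex unknowns is a symmetric system in our sense. We also use the conformal coordinates $X=e^{ix-t}$, where $x\in\R/2\pi\mathbb Z$ and $t>0$. They preserve energy, symmetry, the ellipticity constant and the identity matrix.

\medskip
\noindent{\it A transition between two frequencies.}
Fix a smooth real function $y_2^*$ on $[2,\infty)$, equal to $2\sinh\tau$ on $[2,3]$ and to zero on $[4,\infty)$. Fix $H>4$ with $H/4>\sup_{[3,4]}|y_2^*(y_2^*)''|$. Choose smooth functions $Y,\Pi$ on $[2,H]$ such that
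\begin{gather*}
Y(2)=Y'(2)=0<Y''(2),\qquad Y'>0\text{ on }(2,H],\\
Y(3)=H/2,\qquad Y(H)=H,\\
\Pi(2)=0,\qquad\Pi(H)=1,\qquad \Pi'>0,\qquad\Pi'\ge1/2\text{ on }[3,4].
\end{gather*}
Let $\lambda\ge8H$ be an integer, to be fixed later. The numbers $\mu_1=(\lambda/H)\sinh(H/\lambda)$ and $\mu_2=\cosh(H/\lambda)$ lie in $[1,2]$. On $[2,H]$ define
\[
y^*=(\mu_1Y,\,y_2^*),\qquad
\gamma=\diag\Big(\frac{\mu_2\Pi}{\mu_1Y'},\,1\Big),\qquad
z=(\gamma (y^*)')'=(\mu_2\Pi',\,(y_2^*)'').
\]
The matrix $\gamma$ is continuous and positive definite, including at $\tau=2$. Moreover
\[
y^*\cdot z=\mu_1\mu_2Y\Pi'+y_2^*(y_2^*)''>0,
\]
as one checks separately on $[2,3]$, $[3,4]$ and $[4,H]$. Hence the real symmetric matrix
\[
a=\frac{z\otimes z}{y^*\cdot z}+I-\frac{y^*\otimes y^*}{|y^*|^2}
\]
is positive definite, and
\begin{equation}\label{profile}
(\gamma(y^*)')'=ay^*.
\end{equation}
As $(\tau,\mu_1,\mu_2)$ ranges over a compact set, the upper and lower bounds for $a$ and $\gamma$ are independent of $\lambda$.

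\medskip
\noindent{\it The system and the special solution.}
Put $t_k=\lambda^{-k}$. Let $e_0,e_1$ be the standard basis of $\C^2$, and $e_{k+2}=e_k$. For $k\ge1$, the $k$th \emph{layer} is $\{2t_k\le t\le Ht_k\}$. In this layer we use the ordered basis $(e_{k-1},e_k)$, and we put
\[
U_k(x)=\diag(e^{ix/t_{k-1}},e^{ix/t_k}),\qquad J=\diag(\lambda,1).
\]
There the system $A_0$ is
\begin{equation}\label{system}
\partial_t\big(\gamma(t/t_k)\,\partial_tu\big)
+\partial_x\big(JU_k\,a(t/t_k)\,U_k^*J\,\partial_xu\big)=0.
\end{equation}
Outside the layers we put $A_0=I$. This is a Hermitian elliptic system, with ellipticity constant depending on $\lambda$, and it satisfies (ii).

For $\eta\in\mathbb Z$, the substitution $u=t_ke^{i\eta x}U_k(x)y(t/t_k)$ turns \eqref{system} into
\begin{equation}\label{ode}
(\gamma y')'=ZaZy\quad\text{on }[2,H],\qquad Z=\diag(Z_1,Z_2)=\diag(\lambda\omega_1,\omega_2).
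\end{equation}
Here $\omega_1=\lambda^{-1}+\eta t_k$ and $\omega_2=1+\eta t_k$ are the frequencies of the two components, multiplied by $t_k$. Thus each layer couples the Fourier modes in disjoint pairs.

When $\eta=0$ we have $Z=I$, and $y^*$ is a solution by \eqref{profile}. Define
\[
v=\begin{cases}
2^{k-1}t_kU_k(x)\,y^*(t/t_k)&\text{in layer }k,\\
2^kt_k\sinh(t/t_k)\,e^{ix/t_k}e_k&\text{between layers $k$ and $k+1$},
\end{cases}
\]
using the second formula with $k=0$ above the first layer. By the choice of $\mu_1,\mu_2$, both $v$ and its flux in the $t$ direction are continuous at the edges of the layers. So $v$ is a weak solution. For $t_{k+1}\le t\le t_k$ we have $|v|\le C_\lambda2^kt_k$ and $|\nabla v|\le C_\lambda2^k$. Since $\lambda>4$, the energy near $t=0$ is finite and the trace is zero. The remaining assertions of (iii) are read off from the second formula.

\medskip
\noindent{\it Other solutions in one layer.}
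Let $\omega_1,\omega_2$ be real with $\omega_2-1=\omega_1-\lambda^{-1}$, and put $\zeta_j=\lambda\omega_j$. Continue a solution of \eqref{ode} to $\tau>H$ (sign $+$) and $\tau<2$ (sign $-$), with continuous value and flux, as
\[
y_j=g_j^\pm\,\frac{\sinh(|\omega_j|\tau)}{|\omega_j|}+b_j^\pm e^{-|\omega_j|\tau}.
\]
Such expressions are extended to $\omega_j=0$ by continuity. We measure the amplitudes with the weights
\[
\kappa(\zeta)=\min(1,|\zeta|),\qquad\kappa_*(\zeta)=\min(1,|\zeta|,|\zeta-1|).
\]
The extra zero of $\kappa_*$ lies at the frequency of the growing solution $v$. Set
\begin{align*}
\cG^+&=e^{|\zeta_1|}\kappa_*(\zeta_1)|g_1^+|+e^{|\zeta_2|}\kappa(\zeta_2)|g_2^+|,\\
\cG^-&=e^{|\omega_1|}\kappa(\omega_1)|g_1^-|+e^{|\omega_2|}\kappa_*(\omega_2)|g_2^-|,\\
\cB^+&=\lambda^{-1}\sum_je^{-|\zeta_j|}\kappa(\zeta_j)|b_j^+|,\qquad
\cB^-=\sum_je^{-|\omega_j|}\kappa(\omega_j)|b_j^-|.
\end{align*}

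\begin{lemma}\label{layer}
With $C$ independent of $\lambda$ and of the frequencies,
\begin{equation}\label{scat}
\cG^-+\cB^+\le C(\lambda^{-1}\cG^++\cB^-).
\end{equation}
Moreover,
\begin{equation}\label{low}
|g_j^--g_j^+|\le C_\lambda(\cG^++\cB^-)\qquad\text{if }|\zeta_j|\le1/2.
\end{equation}
\end{lemma}

We take this lemma for granted while we prove (i).

\medskip
\noindent{\it The main estimate.}
We claim that, if $\lambda$ is large enough, then
\begin{equation}\label{key}
\iint_{t>s}|\nabla u_f|^2\lesssim\sum_{\xi\in\mathbb Z}\frac{|\xi|}{(1+s|\xi|)^{5/2}}\,|\hat f(\xi)|^2,
\qquad 0<s\le2.
\end{equation}
Comparison with the harmonic extension bounds the total energy by $C\sum|\xi||\hat f(\xi)|^2$. It therefore suffices to consider $s=2t_j$, $j\ge0$, and trigonometric polynomials $f$ with frequencies $|\xi|>1/(2t_j)$. We may also replace $A_0$ by $I$ below layer $K$, provided our estimate is uniform for large $K$. Indeed, these coefficients converge to $A_0$ boundedly and pointwise, so the solutions converge in energy. We take $K$ so large that the frequencies of $f$ are at most $1/(2t_K)$ in absolute value.

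Let $F$ be a field supported in $\{t>2t_j\}$ with $L^2$ norm one. Let $V\in W_0^{1,2}(\D)$ solve the truncated system with right side $\operatorname{div}F$. Then $\|\nabla V\|_{L^2}\lesssim1$, and Green's formula gives
\begin{equation}\label{dual}
\iint F\cdot\nabla\overline{u_f}=\int\partial_tV(x,0)\cdot\overline{f(x)}\,dx.
\end{equation}
For $j\le k<K$, the function $V$ is harmonic in $Ht_{k+1}<t<2t_k$, so there
\[
\hat V(\xi,t)=g_k(\xi)\,\frac{\sinh(|\xi|t)}{|\xi|}+t_k\,b_k(\xi)\,e^{-|\xi|t},
\qquad g_k(\xi),\,b_k(\xi)\in\C^2.
\]
For $k=K$ this holds in $0<t<2t_K$, with $b_K=0$ and $g_K=\partial_t\hat V(\cdot,0)$.

Let $\cG_k$ be the $\ell^2$ norm of $e^{t_k|\xi|}g_k(\xi)$, after multiplying its $e_k$ component by $\kappa_*(t_k\xi)$ and its other component by $\kappa(t_k\xi)$. Let $\cB_k$ be the $\ell^2$ norm of $e^{-t_k|\xi|}\kappa(t_k\xi)b_k(\xi)$. The identity $g_k=e^{-|\xi|t}(\partial_t\hat V+|\xi|\hat V)$, used for $t_k<t<2t_k$, gives
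\begin{equation}\label{start}
\cG_k\lesssim t_k^{-1/2}.
\end{equation}
For a pair of modes in layer $k+1$, the amplitudes $g^+,b^+,g^-,b^-$ are the corresponding entries of $g_k,\lambda b_k,g_{k+1},b_{k+1}$. Squaring \eqref{scat} and summing over the pairs, we find
\[
\cG_{k+1}+\cB_k\le C_0(\lambda^{-1}\cG_k+\cB_{k+1}),\qquad j\le k<K,
\]
with $C_0$ independent of $\lambda$. Put $\theta=2C_0/\lambda$, and fix $\lambda$ so large that $C_0\theta\le1/2$ and $\theta^2\lambda^{3/2}\le1/2$. If $\cB_{k+1}\le\theta\cG_{k+1}$, the last display yields $\cG_{k+1}+2\cB_k\le\theta\cG_k$. As $\cB_K=0$, downward induction gives
\[
\cB_k\le\theta\cG_k,\qquad\cG_k\le\theta^{k-j}\cG_j\qquad(j\le k\le K).
\]

Now let $j<k\le K$ and $\Xi_k=\{1/(2t_{k-1})<|\xi|\le1/(2t_k)\}$. On $\Xi_k$ the weights in $\cG_k$ are at least $1/(2\lambda)$, and \eqref{low} applies in each of the layers $k+1,\dots,K$. Therefore
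\[
\|g_K\|_{\ell^2(\Xi_k)}\lesssim\cG_k+\sum_{l=k}^{K-1}(\cG_l+\cB_{l+1})
\lesssim\theta^{k-j}t_j^{-1/2},
\]
by \eqref{start}. Since $\theta^2\lambda^{3/2}\le1/2$, it follows that
\[
\sum_{k=j+1}^K\ \sum_{\xi\in\Xi_k}(t_j|\xi|)^{3/2}|g_K(\xi)|^2\lesssim t_j^{-1}.
\]
Insert this in \eqref{dual}, use Cauchy--Schwarz, and take the supremum over $F$. We get
\[
\iint_{t>2t_j}|\nabla u_f|^2\lesssim t_j^{-5/2}\sum_\xi|\xi|^{-3/2}|\hat f(\xi)|^2,
\]
which proves \eqref{key}.

\medskip
\noindent{\it Solvability for $A_0$.}
Let $1<r\le2$. By the H\"older and Hausdorff--Young inequalities, the right side of \eqref{key} is $\lesssim s^{-2/r}\|f\|_r^2$. Summing \eqref{int} along a radius gives
\[
|u_f(X)-u_f(0)|\lesssim\delta(X)^{-1/r}\|f\|_r.
\]
Averaging the system in $x$ shows that the mean flux in the $t$ direction is constant. It is zero because $u_f$ is harmonic near the origin. As $\gamma$ does not depend on $x$, the circular means of $u_f$ are constant, so $u_f(0)$ is the mean of $f$. Thus $E_r(A_0)<\infty$, and Lemma \ref{local} gives $(D_p)$ for all $1<p\le\infty$.

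Integrating \eqref{key} in $s$ gives
\[
\iint_\D|\nabla u_f|^2\,\delta\,dX\lesssim\|f\|_2^2 .
\]
We pass to $BMO$ by the usual splitting (\cite{FS}, \cite{FN}). Given $x\in\T$ and $\rho\le2$, subtract from $f$ its mean over $\Delta(x,\rho)$. Decompose $f=\sum f_j$ as in Lemma \ref{local}, with $R_j=2^{j+2}\rho$. Then $\|f_j\|_2\lesssim(j+1)R_j^{1/2}\|f\|_{BMO}$. The last display handles $f_0$. As in \eqref{far}, with $r=2$, the sum of the other solutions is bounded on $T(x,2\rho)$ by
\[
C\sum_{j\ge1}(j+1)2^{-j\alpha}\|f\|_{BMO}.
\]
This sum vanishes on $\Delta(x,2\rho)$, so its energy in $T(x,\rho)$ is $\lesssim\|f\|_{BMO}^2$ by Caccioppoli's inequality. Since $\delta\le\rho$ there, (i) follows.\qed

\bigskip

\noindent{\it Proof of Lemma \ref{layer}.}
Until the last paragraph of this proof, constants are independent of $\lambda$. Put $m_j=|\omega_j|/\sinh(2|\omega_j|)\lesssim e^{-|\omega_j|}$. The equation and the matching conditions give, for every $\psi\in W^{1,2}([2,H];\C^2)$,
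\begin{multline}\label{weak}
\int_2^H(\gamma y'\cdot\bar\psi'+aZy\cdot Z\bar\psi)
+\sum_j|\omega_j|\big[(y_j\bar\psi_j)(H)+\coth(2|\omega_j|)(y_j\bar\psi_j)(2)\big]\\
=\sum_j\big[e^{H|\omega_j|}g_j^+\bar\psi_j(H)+m_jb_j^-\bar\psi_j(2)\big].
\end{multline}
Since $|\omega|\coth(2|\omega|)\ge1/2$, the form on the left is uniformly coercive. Thus $y$ is a linear function of the four inputs $g_j^+,b_j^-$, and it suffices to prove \eqref{scat} when only one input is nonzero.

Suppose this input belongs to component $j$, let $i$ be the other index, and put
\[
Q=e^{H|\omega_j|}|g_j^+|+e^{-|\omega_j|}|b_j^-|.
\]
Coercivity gives $\|y\|_\infty\lesssim Q$. Next test \eqref{weak} with the $i$th component of $y$ alone, and absorb the cross term into $\int a_{ii}Z_i^2|y_i|^2$. This gives $\|y_i\|_\infty\lesssim|Z_j|\,\|y_j\|_\infty$. Hence
\begin{equation}\label{cross}
\|y_j\|_\infty\lesssim Q,\qquad\|y_i\|_\infty\lesssim\kappa(Z_j)Q.
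\end{equation}
For $l=1,2$, the outputs are $g_l^-=m_ld_l^-$ and $b_l^+=e^{H|\omega_l|}d_l^+$, where
\[
d_l^-=y_l(2)-e^{-2|\omega_l|}b_l^-,\qquad
d_l^+=y_l(H)-g_l^+\frac{\sinh(H|\omega_l|)}{|\omega_l|}.
\]
Consequently
\begin{equation}\label{out}
\cG^-+\cB^+\lesssim\kappa(\omega_1)|d_1^-|+\kappa_*(\omega_2)|d_2^-|
+\lambda^{-1}\sum_l\kappa(\zeta_l)|d_l^+|.
\end{equation}
We have $\lambda^{-1}\kappa(\zeta_l)\le\kappa(\omega_l)$. Since $\omega_2-1=(\zeta_1-1)/\lambda$, we also have
\[
(\kappa_*(\omega_2)+\lambda^{-1})\,\kappa(\zeta_1)\lesssim\kappa(\omega_1).
\]
Recall that $Z_1=\zeta_1$ and $Z_2=\omega_2$. For either value of $j$, \eqref{cross} and \eqref{out} now give
\[
\cG^-+\cB^+\lesssim\kappa(\omega_j)Q
\lesssim\lambda^{-1}e^{|\zeta_j|}\kappa(\zeta_j)|g_j^+|+\cB^-,
\]
where we used $H|\omega_j|\le|\zeta_j|/8$. This proves \eqref{scat}, except when the input is $g_1^+$ and $|\zeta_1-1|\le1/2$.

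In that case take $g_1^+=1$. Both sides of \eqref{weak} are uniformly Lipschitz in $\zeta_1$ on this interval, and hence so is $y$. At $\zeta_1=1$ the solution is $y^*$, for which $d_1^-=d_1^+=d_2^+=0$. These three quantities are therefore $O(|\zeta_1-1|)$. Furthermore $|d_2^-|\lesssim1$, $\kappa(\omega_1)\lesssim\lambda^{-1}$, and $\kappa_*(\omega_2)\le\lambda^{-1}|\zeta_1-1|$. The right side of \eqref{out} is thus $\lesssim\lambda^{-1}|\zeta_1-1|\lesssim\lambda^{-1}\cG^+$, as required.

Finally let $|\zeta_j|\le1/2$, and allow constants to depend on $\lambda$. The difference $g_j^--g_j^+$ is a linear functional of the inputs, with coefficients Lipschitz in $\omega_j$. At $\omega_j=0$ we have $Z_j=0$, so the flux of $y_j$ is constant and the functional vanishes. Its coefficients are therefore $O(|\omega_j|)$. On the other hand, the other frequency satisfies $1/2\le|\omega_i|\le3/2$, so all four weights in $\cG^++\cB^-$ are $\gtrsim|\omega_j|$. This proves \eqref{low}.\qed

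\bigskip

\noindent{\it Proof of Lemma \ref{pert}.}
We work in the disc again. Let $k$ be large, $h=\lambda^{-k}$ and $M=2^{k/2}$. Constants may depend on $A,p,r,r_*$, but not on $k$.

\medskip
\noindent{\it A sparse family of discs.}
Choose equally spaced points $x_i\in\T$, with spacing comparable to $Mh$. Fix a unit vector $e\in\R^4$, and let $u_i$ be the solution for $A$ with data
\[
\varphi_i(x)=\big(1-|x-x_i|/(Wh)\big)_+\,e.
\]
Lemma \ref{local} shows that $|u_i|\lesssim1$. Applied to $\varphi_i-\varphi_i(x)$, it also gives
\[
|u_i(e^{-h}x)-\varphi_i(x)|\lesssim\sum_{j\ge0}2^{-j\alpha}\min(1,2^j/W),\qquad x\in\T.
\]
Fix $W$, independently of $k$, so that the left side is at most $1/4$. Then $u_i$ varies by at least $1/2$ along an arc of length $O(h)$ of the circle $|X|=e^{-h}$. So there is a point $Y_i$ on this circle with $|Y_i-x_i|\lesssim h$ and $|\nabla u_i(Y_i)|\gtrsim1/h$.

For large $k$ we have $A=I$ in $D_i^*=B(Y_i,h/2)$. By interior estimates, there is a constant $0<c\le1/4$ such that
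\begin{equation}\label{grad}
|\nabla u_i|\approx h^{-1},\qquad|\nabla^2u_i|\lesssim h^{-2}
\qquad\text{in }D_i=B(Y_i,ch).
\end{equation}
Let $I_i\subset\T$ be the arc of length $h$ centered at $Y_i/|Y_i|$.

\medskip
\noindent{\it Sources on the discs.}
By a \emph{source} we mean a field $F\in C^{1/2}(\D;\R^{4\times2})$ which vanishes outside $\bigcup D_i$. Put
\[
c_i(F)=h\sup_{D_i}|F|+h^{3/2}[F]_{C^{1/2}(D_i)},\qquad
g_F=\sum_ic_i(F)\chi_{I_i},
\]
and write $\|F\|_s=\|g_F\|_s$. Let $w_F\in W_0^{1,2}(\D)$ solve $\operatorname{div}(A\nabla w_F+F)=0$. The energy estimate and Hardy's inequality control the $L^2$ averages of $w_F$ on the balls $B(X,\delta(X)/2)$. Local boundedness then gives
\begin{equation}\label{crude}
\sup_\D|w_F|\lesssim\sum_ic_i(F).
\end{equation}
In particular, the best constant $\Theta$ in
\begin{equation}\label{theta}
|w_F(X)|\le\Theta\,\delta(X)^{-1/r}\|F\|_r\qquad\text{for all }F\text{ and }X
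\end{equation}
is finite. It depends on $k$, and we claim that
\begin{equation}\label{big}
\Theta\gtrsim M.
\end{equation}

Take $F=2^{-k}h^{-1}\sum\chi_i\nabla v$, where $\chi_i\ge0$ is a standard bump function on $D_i$. Then $\|F\|_r\lesssim1$. There are about $(Mh)^{-1}$ discs, so
\[
\iint F\cdot\nabla v\approx2^k/M=M.
\]
Fix a radial cutoff $\eta$, equal to one near $\T$ and supported where $A=A_0$ and $|X|>1/2$. Test the equation for $w_F$ with $\eta v$ and the equation for $v$ with $\eta w_F$. For large $k$ this gives
\[
\iint F\cdot\nabla v=\iint A\nabla v\cdot(w_F\otimes\nabla\eta)-\iint A\nabla w_F\cdot(v\otimes\nabla\eta).
\]
The support of $\nabla\eta$ is a fixed compact subset of $\D$, away from the discs. So the right side is $O(\Theta)$, by \eqref{theta} and Caccioppoli's inequality. This proves \eqref{big}.

Next we localize \eqref{theta}. If $x\in\T$ is nearest to $X$, then
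\begin{equation}\label{wloc}
|w_F(X)|\lesssim\Theta\,\cA_\rho g_F(x),\qquad\rho=\max(\delta(X),h).
\end{equation}
Indeed, let $F_0$ be the part of $F$ on the discs with $|Y_i-x|\le16\rho$. It contributes at most $C\Theta\rho^{-1/r}\|F_0\|_r$. This is \eqref{theta} if $\delta(X)\ge h/8$. Otherwise it follows from \eqref{theta} and \eqref{bdry} in $T(x,h/2)$, which meets no disc. The other discs are grouped dyadically by their distance from $x$, and each group is estimated as in \eqref{far}.

It follows that $Nw_F\lesssim\Theta\mathcal M_rg_F$, and therefore
\begin{equation}\label{wN}
\|Nw_F\|_s\lesssim\Theta\|F\|_s\qquad\text{uniformly for }r_*\le s\le\infty.
\end{equation}
Use the case $s=\infty$ in Caccioppoli's inequality. The energy of $w_F$ is then $\lesssim\Theta^2\|F\|_\infty^2$ on each ball $B(X,\delta(X)/4)$, and on each $T(x,\rho)$ with $\rho\le2h$, because the doubles of these sets meet at most one disc. There are $O(k)$ dyadic scales between $h$ and $1$, so
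\begin{equation}\label{wC}
\|w_F\|_{Car}\lesssim k^{1/2}\,\Theta\|F\|_\infty .
\end{equation}

\medskip
\noindent{\it Choice of the perturbation.}
Pick $F$ and $X$, with $\delta=\delta(X)$, such that $\|F\|_r=1$ and $|w_F(X)|\ge\frac12\Theta\delta^{-1/r}$. Let $x$ and $\rho$ be as in \eqref{wloc}. By that estimate, the discs at distance more than $C_1\rho$ from $x$ contribute $O(C_1^{-\alpha}\Theta\rho^{-1/r})$. We fix $C_1$ large and replace $F$ by zero on those discs. Then
\begin{equation}\label{ext}
\|F\|_r\le1,\qquad|w_F(X)|\ge\tfrac14\Theta\,\delta^{-1/r},
\end{equation}
and $F$ is supported on $m\lesssim1+\rho/(Mh)$ discs. Since $c_i(F)\le h^{-1/r}$, \eqref{crude} and \eqref{big} imply
\[
M\lesssim\Theta\lesssim m(\delta/h)^{1/r}\lesssim(\rho/h)^2.
\]
For large $k$ it follows that $\rho=\delta$ and $mh\lesssim\delta M^{-1/2}$. The data $f=\sum c_i(F)\varphi_i$ are supported on a set of length $O(mh)$, so H\"older's inequality gives
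\begin{equation}\label{data}
\|f\|_r\lesssim1,\qquad\|f\|_p\lesssim(\delta M^{-1/2})^{1/p-1/r}.
\end{equation}

On each $D_i$ with $c_i(F)>0$, put $P=\nabla u_i$, $Q=F/c_i(F)$, and
\[
B=\frac{Q\otimes P+P\otimes Q}{|P|^2}-\frac{(Q\cdot P)\,P\otimes P}{|P|^4}.
\]
Put $B=0$ elsewhere. Then $B$ is symmetric and $c_i(F)B\nabla u_i=F$ on $D_i$. By \eqref{grad}, $\sup|B|+h^{1/2}[B]_{C^{1/2}}\lesssim1$. Define
\[
A'=A+\sigma B,\qquad\sigma=\frac1{k\Theta}.
\]
For large $k$ this system is admissible and within $\varepsilon$ of $A$.

\medskip
\noindent{\it The upper bounds.}
Let $u,u'$ be the solutions for $A,A'$ with arbitrary common Lipschitz data. Then
\[
u'-u=w_{F'},\qquad F'=\sigma B\nabla u'.
\]
Schauder's estimate for $A'$ in $D_i^*$ shows that $F'$ is a source. It also gives $c_i(F')\lesssim\sigma\|u'\|_{Car}$ and $c_i(F')\lesssim\sigma\inf_{I_i}Nu'$. So \eqref{wC} and \eqref{wN} yield
\[
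\|u'-u\|_{Car}\lesssim k^{-1/2}\|u'\|_{Car},\qquad
\|N(u'-u)\|_s\lesssim k^{-1}\|Nu'\|_s
\]
for $r_*\le s\le\infty$. The left sides are finite by the same two estimates. Writing $u'=u+(u'-u)$ on the right and absorbing, we obtain \eqref{small} for large $k$.

\medskip
\noindent{\it The lower bound.}
Now use the data $f$ of \eqref{data}. We have
\begin{equation}\label{err}
F'-\sigma F=\sigma(B\nabla u-F)+\sigma B\nabla w_{F'}.
\end{equation}
On $D_i$, $B\nabla u-F=B\nabla(u-c_i(F)u_i)$. The data of $u-c_i(F)u_i$ are bounded pointwise by $|f|$, and they vanish within a distance comparable to $Mh$ of $I_i$. When Lemma \ref{local} is applied to this solution in $D_i^*$, only the terms of \eqref{avg} with $2^j\gtrsim M$ occur. Interior estimates for harmonic functions therefore give
\[
\|B\nabla u-F\|_r\lesssim M^{-\alpha}\|f\|_r\lesssim M^{-\alpha}.
\]
For the second term, Schauder's estimate gives $c_i(B\nabla w_{F'})\lesssim c_i(F')+\sup_{D_i^*}|w_{F'}|$. By \eqref{wloc} and the $L^r$ boundedness of $\cA_h$,
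\[
\sigma\|B\nabla w_{F'}\|_r\lesssim\sigma\Theta\|F'\|_r=k^{-1}\|F'\|_r .
\]
For large $k$, \eqref{err} now shows first that $\|F'\|_r\lesssim\sigma$, and then that
\[
\|F'-\sigma F\|_r\lesssim\sigma(M^{-\alpha}+k^{-1}).
\]
Combining this with \eqref{theta} and \eqref{ext}, we get
\[
|u'(X)-u(X)|=|w_{F'}(X)|\ge\frac{\delta^{-1/r}}{8k}.
\]
In view of \eqref{data},
\[
E_p(A)+E_p(A')\gtrsim k^{-1}\,2^{\frac k4\left(\frac1p-\frac1r\right)}.
\]
The right side tends to infinity with $k$. If $E_p(A)<\infty$, then $E_p(A')>1/\varepsilon$ for large $k$, and we are done. If $E_p(A)=\infty$, the lemma holds with $A'=A$.\qed

\bigskip

\noindent{\it Proof of Remark 2.1.}
Suppose that $\|Su_f\|_p\lesssim\|f\|_p$ for some $1<p<\infty$. Then $\|\nabla u_f\|_{L^2(B(X,\delta(X)/2))}\lesssim\delta(X)^{-1/p}\|f\|_p$, and \eqref{int} gives
\begin{equation}\label{last}
|u_f(X)-u_f(0)|\lesssim\delta(X)^{-1/p}\|f\|_p .
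\end{equation}
To estimate $u_f(0)$ we may split $f$ into two pieces, and so assume that $f=0$ on some $\Delta(x,1/2)$. By \eqref{bdry} and \eqref{last}, the points $X$ near $x$ on the radius ending at $x$ satisfy
\[
|u_f(X)|\lesssim\delta(X)^\alpha\big(|u_f(0)|+\|f\|_p\big).
\]
Taking $\delta(X)$ to be a small constant and using \eqref{last} again, we find $|u_f(0)|\lesssim\|f\|_p$. Hence $E_p(A)<\infty$. Lemma \ref{local} then gives $(D_s)$ for all $s>p$, contrary to Theorem \ref{t1}.\qed

\end{document}
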